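\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,xspace}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MSO}{\ensuremath{\mathsf{MSO}}\xspace}
\newcommand{\MSOone}{\ensuremath{\mathsf{MSO}_1}\xspace}
\newcommand{\MSOtwo}{\ensuremath{\mathsf{MSO}_2}\xspace}
\newcommand{\MSOGL}{\ensuremath{\mathsf{MSO}^{\mathsf{GL}}}\xspace}
\newcommand{\XP}{\textsf{XP}\xspace}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\adj}{adj}

\newcommand{\probl}[3]{\begin{center}\fbox{\begin{minipage}{.92\textwidth}
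#1\\ \textbf{Input:} #2\\ \textbf{Task:} #3\end{minipage}}\end{center}}

\begin{document}

\title[A Short Proof of a Metatheorem Beyond MSO]{A Short Proof of a Metatheorem Beyond MSO:\\ Treewidth and Clique-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of a theorem of Knop, Kouteck\'y, Masa\v{r}\'ik and Toufar: model checking of monadic second order (\MSO) logic with global and local cardinality constraints is in \XP when parameterized by treewidth and the size of the formula.

The proof rests on one pruning lemma, which both computes logical types and searches for the solution. The local constraints are handled as linear equations. The only result we import is an algorithm for finding a tree decomposition; not even Courcelle's theorem is needed. For \MSOone the same argument also covers neighborhood diversity and clique-width, the latter answering a question of Masa\v{r}\'ik, Olkowski and Zych-Pawlewicz.
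\end{abstract}
\maketitle

\section{Introduction}

By Courcelle's theorem~\cite{Courcelle}, a fixed \MSO property can be tested in linear time when the treewidth of the input is bounded. The logic, however, cannot count. It cannot say that two color classes have equal size, or that a vertex serves no more neighbors than its capacity allows.

Knop, Kouteck\'y, Masa\v{r}\'ik and Toufar~\cite{KKMT} studied the logic \MSOGL, which admits both kinds of statements. Its \emph{global} constraints restrict the sizes of the solution sets, and its \emph{local} constraints restrict how many neighbors each vertex has in each of them. They proved that model checking remains polynomial for every fixed formula and treewidth, and that the degree of the polynomial must depend on these parameters unless $\mathsf{FPT}=\mathsf{W[1]}$. Here we prove their algorithmic result from first principles.

\subsection{Related work}\leavevmode

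\noindent\textbf{Earlier proofs.}
The proof in~\cite{KKMT} starts from an extended formulation of the \MSO polytope due to Kolman, Kouteck\'y and Tiwary~\cite{KKT}. This is converted to a constraint satisfaction problem, which is enlarged by counters with recurrences for each kind of node of a nice tree decomposition. After bounding the treewidth of the result, one applies Freuder's algorithm~\cite{Freuder}. The other closely related work is that of Szeider~\cite{Szeider}, who treated local constraints alone by means of tree automata.

\noindent\textbf{Extended logics.}
Global constraints alone go back to Arnborg, Lagergren and Seese~\cite{ALS}; see also the automata with counters of Courcelle and Durand~\cite{CD}. On bounded clique-width, Dreier, Ganian and Hamm~\cite{DGH} handle a logic with inequalities between weights, and Baghirova et al.~\cite{BGRS} handle neighbor counts and class sizes without an \MSO formula.

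\noindent\textbf{Techniques.}
We borrow several known ideas, and prove what we need of them. Keeping one optimal partial solution per equivalence class is classical~\cite{BLW,CMR}. Types defined as nested sets, and the induction showing that they compose, belong to the composition method~\cite{Shelah,Makowsky}. Confining the residuals of a linear system to a small subspace is the idea of Cunningham and Geelen~\cite{CG}. Oum, S\ae{}ther and Vatshelle~\cite{OSV} used the rational rank of a cut to bound the number of possible neighbor counts, building on~\cite{BTV}.

\subsection{Our contribution}

We give a new proof of the following theorem. The first claim is \cite[Theorem~1.1]{KKMT}, whose proof also covers weights. The explicit exponent is a by-product of our argument.

\begin{theorem}\label{thm:tw}
Model checking of \MSOGL, taken as an extension of \MSOtwo, is in \XP with parameters $\tau=\tw(G)$ and $\|\varphi\|$. Given integer weights, a solution of minimum weight can be found in time $f(\|\varphi\|,\tau)\cdot|V(G)|^{\Oh((\tau+1)\|\varphi\|)}$ for a computable function $f$.
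\end{theorem}

Both earlier approaches first compile the formula into a finite-state object, an automaton or a polytope, and then describe how its states and the counters change along the decomposition. We skip both steps. Our algorithm stores actual partial assignments, forms their unions, and discards duplicates according to a \emph{fingerprint} that it evaluates from scratch. A fingerprint has to satisfy just one implication. For the formula this implication holds because identifications of vertices can be done in any order, and for the constraints it holds by linearity. The types in the fingerprint are computed by the same pruning procedure, so there is no separate model checking algorithm. The novelty we claim lies in this arrangement.

The argument uses nothing about the graph except that certain cuts have small rank. It therefore gives more at no extra cost.

\begin{corollary}\label{cor:cw}
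Model checking of \MSOGL, taken as an extension of \MSOone, is in \XP with parameters $\|\varphi\|$ and either the neighborhood diversity or the clique-width of $G$.
\end{corollary}

The case of neighborhood diversity is \cite[Theorem~1.5]{KKMT}, which has a separate proof there. The case of clique-width includes the fair \MSOone problems, in which all local constraints have the form $[0,b]$. Masa\v{r}\'ik, Olkowski and Zych-Pawlewicz~\cite{MOZ} asked whether these are in \XP.

\section{Preliminaries}

Graphs are finite and simple and have at least two vertices, except that the quotient graphs in Section~\ref{sec:proof} are arbitrary and may have loops. We write $[a,b]$ for an interval of integers and $[b]$ for $[1,b]$. The letter $f$ stands for a computable function, not always the same one. Arithmetic on weights has unit cost.

\begin{observation}\label{obs:count}
Let $S\subseteq\QQ$ be finite and nonempty. A subspace of $\QQ^I$ of dimension at most $k$ contains at most $|S|^k$ vectors with all entries in $S$.
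\end{observation}
\begin{proof}
The subspace projects injectively onto some set of at most $k$ coordinates.
\end{proof}

\subsection{MSO and Cardinality Constraints}

The logic \MSOone speaks about the vertices of $G=(V,E)$ and their adjacency. The logic \MSOtwo speaks about the universe $V\cup E$, with the incidence relation and with predicates for $V$ and $E$. Following~\cite{KKMT}, we extend a formula $\varphi$ with free set variables $X_1,\dots,X_\ell$ in two ways.
\begin{itemize}
\item A \emph{global constraint} is an atom $(|X_1|,\dots,|X_\ell|)\in R$. It may occur anywhere in $\varphi$, but mentions only the free variables. The relation $R$ is part of the input, and membership in it can be tested in polynomial time.
\item The \emph{local constraints} are sets $\alpha_i(v)$ of integers, given in the input for $v\in V$ and $i\in[\ell]$. They require the number of members of $X_i$ adjacent or incident to $v$ to lie in $\alpha_i(v)$.
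\end{itemize}
The \MSOGL model checking problem asks for sets $X_1,\dots,X_\ell$ that satisfy $\varphi$ and the local constraints. In the weighted version, putting an element into $X_i$ has an integer cost depending on the element and on $i$, and the total cost is minimized.

As is customary~\cite{Thomas}, we write \MSOone formulas with set variables only and with two kinds of atoms: $X\subseteq Y$, and $\adj(X,Y)$, which says that some edge joins a vertex of $X$ to a vertex of $Y$. This loses nothing. A set is empty if it is contained in every set, and a singleton if it is minimal nonempty. So vertex variables can be replaced by singleton sets, at the cost of a constant factor in the size $\|\varphi\|$ of the formula.

\subsection{Treewidth and Layouts}

A \emph{tree decomposition} of a graph is a tree $T$ with a \emph{bag} $B_a$ of vertices at each node $a$. Every edge must lie in a bag, and the nodes whose bags contain a given vertex must form a nonempty subtree. The \emph{treewidth} is the least $\tau$ for which bags of size at most $\tau+1$ suffice. Such a decomposition of $G$ can be computed in time $f(\tau)\cdot|V(G)|$~\cite{Bodlaender}.

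Let $H$ be a graph with vertex set $U$ and adjacency matrix $M$. For $A\subseteq U$, let $M_A$ be the submatrix with rows $A$ and columns $U\setminus A$.

\begin{definition}[Layout, Width]
A \emph{layout} of $H$ is a rooted binary tree whose leaves are the vertices of $H$. We identify each node with the set of leaves below it. The \emph{width} of the layout is the largest rank of $M_A$ over $\QQ$, taken over all nodes $A$.
\end{definition}

The following bound is known~\cite{OSV,Vatshelle}; we include the construction.

\begin{lemma}\label{lem:layout}
A tree decomposition of $H$ with bags of size at most $k$ can be turned in polynomial time into a layout of width at most $k$.
\end{lemma}
\begin{proof}
Root the decomposition, and let $U_a$ consist of the vertices that occur only in the subtree $T_a$ rooted at $a$. Then $U_a$ is the disjoint union of the sets $U_b$, for the children $b$ of $a$, and of some single vertices of $B_a$. Working upwards, merge the nonempty ones among these parts two at a time. This yields a layout in which every node $A$ is, for some $a$, a union of such parts.

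Consider an edge $uv$ with $u\in A$, $v\notin A$ and $u\notin B_a$. Then $u\in U_b\subseteq A$ for a child $b$ of $a$. So $v$ occurs in $T_b$, being adjacent to $u$, and also outside $T_b$, since $v\notin U_b$. Hence $v\in B_a$. All nonzero entries of $M_A$ thus lie in the at most $k$ rows and columns indexed by $B_a$.
\end{proof}

\section{Theorem~\ref{thm:tw}: \XP algorithm by pruning}

We encode sets $X_1,\dots,X_\ell\subseteq U$ by the map $x\colon U\to\{0,1\}^\ell$ with $x(v)_i=1$ exactly when $v\in X_i$. The neighbor counts of $v$ then form the vector $\sum_{u\in N(v)}x(u)$. It is convenient to solve a slightly more general problem.

\probl{\textsc{List} \MSOGL}
{A graph $H$ on a set $U$ of $n$ vertices, an \MSOone formula $\varphi(X_1,\dots,X_\ell)$ with global constraints, and for each $v\in U$ a list $L(v)\subseteq\{0,1\}^\ell\times[0,n]^\ell$ and a weight vector $w_v\in\ZZ^\ell$.}
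{Among all $x\colon U\to\{0,1\}^\ell$ that satisfy $\varphi$ and have $\bigl(x(v),\sum_{u\in N(v)}x(u)\bigr)\in L(v)$ for every $v$, find one minimizing $\sum_v w_v\cdot x(v)$, or report that there is none.}

\begin{theorem}\label{thm:layout}
Let $k,\ell\ge1$, and let $\varphi$ have quantifier depth $q$. Given a layout of $H$ of width at most $k$, \textsc{List} \MSOGL can be solved in time $f(\|\varphi\|,k)\cdot n^{\Oh(q+k\ell)}$.
\end{theorem}

We first derive the results of the introduction, and prove Theorem~\ref{thm:layout} in Subsection~\ref{sec:proof}.

\subsection{Instance construction}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
Form $H$ from $G=(V,E)$ by adding, for each edge $e$, a new vertex $e$ adjacent to the two ends of $e$. Thus $U=V\cup E$, and $N_H(v)$ consists of the neighbors and the incident edges of $v\in V$. Compute an optimal tree decomposition of $G$. For each $e=uv$, attach the bag $\{u,v,e\}$ to a bag containing $u$ and $v$. Lemma~\ref{lem:layout} now gives a layout of $H$ of width at most $\max(\tau+1,3)$.

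Add a free variable $X_0$ of weight zero. For $v\in V$, let $L(v)$ consist of the pairs $(c,d)$ with $c_0=1$ and $d_i\in\alpha_i(v)$ for all $i\in[\ell]$. For $e\in E$, let $L(e)$ consist of the pairs with $c_0=0$. These lists express the local constraints and force $X_0=V$. The predicates for $V$ and $E$ become membership and non-membership in $X_0$, and incidence becomes adjacency between a member and a non-member of $X_0$. This turns $\varphi$ into an \MSOone formula about $H$ of size $\Oh(\|\varphi\|)$, with the same global constraints. Since $|U|\le|V|^2$, Theorem~\ref{thm:layout} gives the stated bound.
\end{proof}

\subsubsection*{Variants}
Lists may relate the counts at $v$ to the sets containing $v$, so the conditional local constraints of~\cite{KKMT,Szeider} are covered. Vertex and edge labels are handled like $X_0$. If neighborhoods are to be taken in the incidence graph, omit the edges of $G$ from $H$.

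\subsection{Applications (Corollary~\ref{cor:cw})}

\begin{proof}[Proof of Corollary~\ref{cor:cw}]
Take $H=G$ and write the local constraints as lists. It remains to find a layout. If $G$ has neighborhood diversity $\nu$, then its vertices split into $\nu$ classes of twins. Every $M_A$ then has at most $\nu$ distinct rows, so any layout has width at most $\nu$. If $G$ has clique-width $k$, then it has a layout of width at most $k$, and one of width at most $3k+1$ can be found in time $2^{\Oh(k)}n^{\Oh(1)}$~\cite[Section~3]{OSV}. (The trees in~\cite{OSV} are unrooted; root them by subdividing an edge.)
\end{proof}

\subsection{Proof of Theorem~\ref{thm:layout}}\label{sec:proof}

Fix $H$ and its layout; from now on, a \emph{node} is a node of this layout. There are three stages:
\begin{enumerate}
\item we show how to find one lightest partial solution for each value of a fingerprint;
\item we give a fingerprint that decides \MSO formulas;
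\item we give a fingerprint that decides the cardinality constraints.
\end{enumerate}

\subsubsection*{Stage 1: Pruning}
Let $\Sigma$ be a finite set of colors. A \emph{coloring} of a set $A\subseteq U$ is a map $A\to\Sigma$. Colorings $x,y$ of disjoint sets have a union $x\cup y$.

\begin{definition}[Fingerprint, Index]
A function $\sigma$ on colorings is a \emph{fingerprint} if
\[
\sigma(x)=\sigma(x')\quad\Longrightarrow\quad\sigma(x\cup y)=\sigma(x'\cup y)
\]
whenever $x,x'$ color the same set and $y$ colors a set disjoint from it. Its \emph{index} is the largest number of values that it takes on the colorings of a single node.
\end{definition}

Suppose that each vertex has a list of colors, each with a weight. A coloring is \emph{admissible} if it takes all its colors from the lists, and its weight is the sum of their weights.

\begin{lemma}[Pruning]\label{lem:prune}
Let $\sigma$ be a fingerprint of index at most $K$, and let $A$ be a node. We can compute a set $R_A$ consisting of one lightest admissible coloring of $A$ for each value that $\sigma$ takes on the admissible colorings of $A$. This takes at most $n(|\Sigma|+K^2)$ evaluations of $\sigma$, all on colorings of nodes, and the time to sort the results.
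\end{lemma}
\begin{proof}
If $A$ is a leaf, let the \emph{candidates} be its admissible colorings. If $A$ has children $A_1,A_2$, compute $R_{A_1},R_{A_2}$ recursively, and let the candidates be the at most $K^2$ unions $y_1\cup y_2$ with $y_i\in R_{A_i}$. In both cases, keep one lightest candidate for each value of $\sigma$.

This is clearly correct at a leaf. Otherwise let $x_1\cup x_2$ be an admissible coloring of $A$, where $x_i$ colors $A_i$. By induction, some $y_i\in R_{A_i}$ has $\sigma(y_i)=\sigma(x_i)$ and is no heavier than $x_i$. Then
\[
\sigma(x_1\cup x_2)=\sigma(y_1\cup x_2)=\sigma(y_1\cup y_2),
\]
and the candidate $y_1\cup y_2$ is no heavier than $x_1\cup x_2$.
\end{proof}

\subsubsection*{Stage 2: The formula}
Let $x\colon A\to\{0,1\}^m$. The \emph{quotient} $H/x$ arises from $H$ by renaming every $v\in A$ to $x(v)$ and identifying vertices of equal name. Loops are kept and parallel edges are merged. The vertices outside $A$ keep their names, which differ from all colors. An \emph{extension} of $x$ is a coloring $\hat x\colon A\to\{0,1\}^{m+1}$ that agrees with $x$ in the first $m$ bits. Define the \emph{types} of $x$ by
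\[
\tp_0(x)=H/x,\qquad \tp_{j+1}(x)=\{\tp_j(\hat x)\mid \hat x\text{ is an extension of }x\}.
\]

\begin{lemma}\label{lem:types}
For all $j$ and $m$, the following hold for the colors $\{0,1\}^m$.
\begin{enumerate}
\item[(a)] The function $\tp_j$ is a fingerprint.
\item[(b)] Its index is bounded by a computable function of $j,m,k$.
\item[(c)] On a coloring of a node, it can be evaluated in time $f(j,m,k)\cdot n^{j+\Oh(1)}$.
\item[(d)] If $x$ colors $U$, then the truth under $x$ of any \MSOone formula $\psi(X_1,\dots,X_m)$ of quantifier depth at most $j$ can be read off from $\tp_j(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $j$, for all $m$ at once. First let $j=0$.

(a) The graph $H/(x\cup y)$ is obtained from $H/x$ by renaming and identifying vertices according to $y$.

(b) For a node $A$, the graph $H/x$ is determined by its subgraph on the at most $2^m$ colors, together with the neighborhood in $U\setminus A$ of each color. Such a neighborhood is a union of supports of rows of $M_A$. By Observation~\ref{obs:count} there are at most $2^k$ distinct rows, hence at most $2^{2^k}$ such unions.

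(c) The quotient is computed directly.

(d) The atom $X_i\subseteq X_h$ holds if and only if $H/x$ has no vertex $c$ with $c_i=1$ and $c_h=0$. The atom $\adj(X_i,X_h)$ holds if and only if $H/x$ has an edge or loop $cc'$ with $c_i=c'_h=1$.

\smallskip
Now we pass from $j$ to $j+1$, using the claims for $j$ and $m+1$.

(a) Let $\tp_{j+1}(x)=\tp_{j+1}(x')$. An extension of $x\cup y$ is a union $\hat x\cup\hat y$ of extensions of $x$ and $y$. Some extension $\hat x'$ of $x'$ has $\tp_j(\hat x')=\tp_j(\hat x)$, and then $\tp_j(\hat x'\cup\hat y)=\tp_j(\hat x\cup\hat y)$. So $\tp_{j+1}(x\cup y)\subseteq\tp_{j+1}(x'\cup y)$, and equality follows by symmetry.

(b) If $\tp_j$ has index $K$, then $\tp_{j+1}$ has index at most $2^K$.

(c) Let $x$ color a node $A$. Give each $v\in A$ the list $\{(x(v),0),(x(v),1)\}$ with zero weights, so that the admissible colorings of $A$ are the extensions of $x$. Lemma~\ref{lem:prune}, applied to $\tp_j$, lists the members of $\tp_{j+1}(x)$ using at most $n(2^{m+1}+K^2)$ evaluations of $\tp_j$. By~(b), these types can be stored and compared, as nested sorted lists of graphs, in time $f(j,m,k)\cdot n^{\Oh(1)}$.

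(d) The formula is a Boolean combination of formulas $\exists X_{m+1}\,\psi'$ with $\psi'$ of depth at most $j$, since an atom can be placed under a vacuous quantifier. Such a formula holds if and only if $\psi'$ is read as true from some member of $\tp_{j+1}(x)$.
\end{proof}

\subsubsection*{Stage 3: The cardinality constraints}
Now let $\Sigma=\{0,1\}^\ell\times[0,n]^\ell$. A coloring of $A$ is a pair $(x,d)$, and we think of $d(v)$ as the neighbor counts that $v$ claims to have. Regard $x$ and $d$ as $U\times[\ell]$ matrices that are zero in the rows outside $A$. Unions of colorings then become sums. For $A=U$, all claims are true exactly when $d=Mx$.

Call a coloring $(x,d)$ of $A$ \emph{viable} if its claims can be met by putting rational numbers outside $A$. That is, there is a rational matrix $z$, zero in the rows of $A$, such that
\begin{equation}\label{eq:viable}
d-Mx=Mz\quad\text{in the rows of }A.
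\end{equation}
This can be tested by Gaussian elimination. A coloring of $U$ is viable if and only if $d=Mx$. Put
\[
\rho(x,d)=\begin{cases}\bigl(d-Mx,\ \sum_v x(v)\bigr)&\text{if $(x,d)$ is viable,}\\ \bot&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:counts}
The function $\rho$ is a fingerprint of index at most $1+(2n+1)^{2k\ell}(n+1)^\ell$.
\end{lemma}
\begin{proof}
Take two colorings of $A$ with the same value of $\rho$, and add to each a coloring $(y,e)$ of a disjoint set. Suppose the common value is not $\bot$. Both $d-Mx$ and $\sum_v x(v)$ are additive, and viability depends only on $d-Mx$ and the colored set. So the two sums have the same value of $\rho$.

If the common value is $\bot$, then both sums have value $\bot$. Indeed, if $z$ witnesses that $(x+y,d+e)$ is viable, then $y+z$ witnesses that $(x,d)$ is viable, because $e$, $y$ and $z$ vanish in the rows of $A$.

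For the index, let $(x,d)$ be a viable coloring of a node $A$, and consider a column of $d-Mx$. Its part in $A$ lies in the column space of $M_A$, by~\eqref{eq:viable}. Its part in $U\setminus A$, where $d$ vanishes, lies in the column space of $M_A^{\mathsf T}$. So it belongs to a fixed subspace of dimension at most $2k$. Its entries are in $[-n,n]$, and Observation~\ref{obs:count} leaves at most $(2n+1)^{2k}$ possibilities for it. Finally, $\sum_v x(v)\in[0,n]^\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layout}]
By Lemmas~\ref{lem:types} and~\ref{lem:counts}, the pair
\[
\sigma(x,d)=\bigl(\tp_q(x),\rho(x,d)\bigr)
\]
is a fingerprint of index $K\le f(\|\varphi\|,k)\cdot n^{\Oh(k\ell)}$. Apply Lemma~\ref{lem:prune} to it at the root $U$, with the lists $L(v)$ and the weights $w_v\cdot x(v)$.

Call a coloring $(x,d)$ of $U$ \emph{good} if $d=Mx$ and $x$ satisfies $\varphi$. The good admissible colorings are exactly the pairs $(x,Mx)$ in which $x$ is a feasible solution. Goodness can be read off from $\sigma(x,d)$. Indeed, $d=Mx$ holds exactly when $\rho(x,d)\neq\bot$. In that case $\rho(x,d)$ contains the vector $(|X_1|,\dots,|X_\ell|)$, which gives the truth value of every global constraint. Substituting these values into $\varphi$ leaves an \MSOone formula of depth at most $q$, which is decided by $\tp_q(x)$.

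Hence a lightest good member of $R_U$ gives an optimal solution, and if $R_U$ has no good member, then there is no solution. We evaluate $\sigma$ at most $n(|\Sigma|+K^2)$ times, each in time $f(\|\varphi\|,k)\cdot n^{q+\Oh(1)}$. As $|\Sigma|=(2n+2)^\ell$, the total time is $f(\|\varphi\|,k)\cdot n^{\Oh(q+k\ell)}$.
\end{proof}

\section{Conclusions}

\subsubsection*{Running time}
The term $q$ in the exponent comes only from recomputing types. By Lemma~\ref{lem:types}(a), the type of a candidate $y_1\cup y_2$ at a given node is determined by the types of $y_1$ and $y_2$, which are already known. If results are cached, only $f(\|\varphi\|,k)\cdot n$ evaluations of types at inner nodes are carried out in full. The running time then drops to $f(\|\varphi\|,k)\cdot n^{\Oh(k\ell)}$.

\subsubsection*{Limits of the method}
Each quantifier exponentiates the index of a fingerprint. This is harmless for types, whose index does not depend on $n$, but it would be fatal for $\rho$. So the proof needs the constraints to concern free variables only. This restriction cannot be dropped in general, since local constraints on quantified sets lead to \textsf{NP}-hard problems on graphs of bounded treewidth~\cite{Szeider}.

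\end{document}
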